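\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\def\<{\langle}
\def\>{\rangle}

\title[Diagonal splittings and dual bases]{Diagonal splittings of toric varieties and dual bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chou, Hering, Payne, Tramel, and Whitney that a complete toric variety is diagonally split at every $q$ exactly when its ray generators are unimodular, and can be diagonally split at some $q$ only when they are $2$-regular. Both necessary conditions follow from one inequality, obtained by testing a single point on each axis of a dual basis. No normal forms or results from integer programming are used. We also shorten the treatment of surfaces, and answer a question of the same authors by exhibiting a $2$-regular threefold that is not diagonally split.
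\end{abstract}

\maketitle

\section{Introduction}

A toric variety $X$ carries, for each integer $q \geq 2$, an endomorphism $F$ that extends the $q$th power map of its dense torus and plays the role of Frobenius. One calls $X$ \emph{diagonally split at $q$} if there is an $\cO_{X \times X}$-linear map $\pi \colon F_*\cO_{X\times X} \to \cO_{X \times X}$ with $\pi(1) = 1$ and $\pi(F_* I_\Delta) \subset I_\Delta$, where $I_\Delta$ is the ideal of the diagonal. Such a map, for a single $q$, forces all ample line bundles on $X$ to be normally generated \cite{BK, Payne}.

Throughout, $N$ and $M$ are dual lattices of rank $n$, and $X$ is the toric variety, over $\Z$ or a field, of a complete fan $\Sigma$ in $N_\R$. The primitive generators of the rays of $\Sigma$ form a set $\Sigma(1) \subset N$ that spans $N_\R$. Put
\[
\F_\Sigma = \{ u \in M_\R : |\<u,v\>| < 1 \text{ for all } v \in \Sigma(1) \}.
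\]
Payne's criterion \cite[Theorem~1.2]{Payne} states that being diagonally split at $q$ is equivalent to the inclusion
\begin{equation} \label{eq:criterion}
\tfrac{1}{q}M \subset M + \F_\Sigma .
\end{equation}

Starting from this criterion, Chou, Hering, Payne, Tramel, and Whitney \cite{CHPTW} related diagonal splittings to the following properties, adapted from \cite{AK}. The configuration $\Sigma(1)$ is \emph{$k$-regular} if
\[
kN \subset \Z v_1 + \cdots + \Z v_n
\]
for all linearly independent $v_1, \ldots, v_n \in \Sigma(1)$, and \emph{unimodular} if it is $1$-regular. The aim of this note is to give a simpler proof of their main result, which consists of the next two statements.

\begin{thm}[{\cite[Theorem~1.1]{CHPTW}}] \label{thm:sufficient}
Suppose $\Sigma(1)$ is unimodular. Then $X$ is diagonally split at every $q \geq 2$.
\end{thm}

\begin{thm}[{\cite[Theorems~1.3 and 1.5, Corollary~1.4]{CHPTW}}] \label{thm:necessary}
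Suppose $X$ is diagonally split at some $q \geq 2$. Then $\Sigma(1)$ is $2$-regular. If $q$ is even, then $\Sigma(1)$ is unimodular.
\end{thm}

The characterization of unimodularity follows at once.

\begin{cor}[{\cite[Corollary~1.4]{CHPTW}}]
Being diagonally split at $q = 2$, at some even $q$, and at every $q \geq 2$ are each equivalent to the unimodularity of $\Sigma(1)$.
\end{cor}

\begin{remark}
In \cite{CHPTW}, $k$-regularity is also phrased as invertibility of the matrices $(v_1, \ldots, v_n)$ over $\Z[\frac1k]$. Read literally, that condition is weaker than the one above, so Theorem~\ref{thm:necessary} holds on either reading. The definition used here is the one that enters the proofs of \cite{CHPTW}.
\end{remark}

The only earlier proof that we know is the original one, and nearly all of its work goes into Theorem~\ref{thm:necessary}; see \cite[Sections~3--5]{CHPTW}. There the vectors $v_i$ are reordered and put in Hermite normal form, $2$-regularity is characterized in terms of that form, and an inductive lemma controls the supports of representatives in $\F_\Sigma$. Three different test points then handle three cases: $q = 2$, a diagonal entry larger than $2$, and a nonzero off-diagonal entry in the block whose diagonal entries equal $2$. Section~\ref{sec:necessary} replaces all of this by one direct argument. The change is to use the basis of $M_\R$ dual to $v_1, \ldots, v_n$ in place of a basis of the lattice $M$. In these coordinates $\F_\Sigma$ lies in the cube $(-1,1)^n$ and $M$ lies in $\Z^n$, so the problem on each coordinate axis is one-dimensional.

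The other ingredients are known. The multiplier $\lfloor q/2 \rfloor / q$ is used on a line in Payne's example of Hirzebruch surfaces \cite[Section~1]{Payne}, and again in \cite[Section~5]{CHPTW}. The vanishing of integer coordinates in $\F_\Sigma$ underlies \cite[Lemma~3.2]{CHPTW}. Our axes correspond to elementary vectors of the row space of the matrix with columns $\Sigma(1)$, and the relation of elementary vectors to $k$-regularity and similar conditions is studied in \cite{Lee} and \cite[Section~3]{ENV}. For Theorem~\ref{thm:sufficient} we claim no new idea. We keep the polytope of \cite[Section~2]{CHPTW}, and replace the appeal to the Hoffman--Kruskal theorem \cite{HK} by the standard argument for its easy direction. Rounding by way of a vertex of a polytope is also familiar in discrepancy theory \cite{Doerr}.

For surfaces, Theorem~\ref{thm:necessary} has a converse at odd $q$ as well.

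\begin{thm}[{\cite[Theorem~1.6]{CHPTW}}] \label{thm:surfaces}
Suppose $n = 2$ and $\Sigma(1)$ is $2$-regular. Then $X$ is diagonally split at every odd $q \geq 3$.
\end{thm}

\noindent In Section~\ref{sec:low} we obtain this from two determinants, in place of the enumeration of planar configurations in \cite[Section~6]{CHPTW}. That paper shows that the analogous statement fails for $n = 4$ and leaves the case $n = 3$ open. Example~\ref{ex:threefold} shows that it fails for $n = 3$ too.

Our proofs share with those of \cite{CHPTW} the starting point \eqref{eq:criterion}, and quote no other result. For completeness, Section~\ref{sec:criterion} recalls why the criterion holds.

\section{Unimodular configurations}

We round a fractional lattice point to a vertex of a polytope around it.

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Given $a \in \frac1q M$, the inequalities
\[
\lfloor \<a,v\> \rfloor \leq \<u,v\> \leq \lceil \<a,v\> \rceil, \qquad v \in \Sigma(1),
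\]
define a bounded polyhedron of points $u \in M_\R$, which contains $a$. Let $x$ be a vertex. At $x$, equality holds on one side for $n$ linearly independent vectors $v$. So $x$ takes integer values on these vectors, and they generate $N$; hence $x \in M$. A real number differs from its floor and its ceiling by less than $1$, so $a - x \in \F_\Sigma$. This proves \eqref{eq:criterion}.
\end{proof}

\section{Necessary conditions at every $q$} \label{sec:necessary}

We now treat even and odd $q$ together. Set
\[
t = \frac{\lfloor q/2 \rfloor}{q}.
\]
Then $\frac13 \leq t \leq \frac12$, with $t = \frac12$ when $q$ is even. In particular, $|t - s| \geq t$ for every integer $s$.

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $v_1, \ldots, v_n \in \Sigma(1)$ be linearly independent, and let $f_1, \ldots, f_n$ be the dual basis of $M_\R$. Fix $i$. The line $\R f_i$ is rational, so $M \cap \R f_i = \Z \, m f_i$ for some $m > 0$, and $m = \<m f_i, v_i\>$ is an integer.

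By \eqref{eq:criterion}, there is an $x \in M$ with $t m f_i - x \in \F_\Sigma$. For $j \neq i$, pairing with $v_j$ shows that the integer $\<x, v_j\>$ has absolute value less than $1$, so it is zero. Hence $x$ lies on $\R f_i$, and $x = s m f_i$ for an integer $s$. Pairing with $v_i$ now gives
\[
1 > m\,|t - s| \geq mt.
\]
Therefore $m \leq 2$, and $m = 1$ if $q$ is even.

Put $k = 1$ if $q$ is even and $k = 2$ if $q$ is odd. We have shown that $k f_i \in M$ for every $i$. So each $w \in N$ satisfies
\[
kw = \sum_{i=1}^n \<k f_i, w\> \, v_i \in \Z v_1 + \cdots + \Z v_n. \qedhere
\]
\end{proof}

\begin{remark}
The diagonal entries of a Hermite normal form are the orders of the successive quotients in a filtration of $N/(\Z v_1 + \cdots + \Z v_n)$. They cannot tell $\Z/4$ from $(\Z/2)^2$, which is why off-diagonal entries need a separate argument in \cite{CHPTW}. The integers $m$ above are instead the orders of the generators $f_i$ of the dual group $(\Z f_1 + \cdots + \Z f_n)/M$, and these determine its exponent.
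\end{remark}

\section{The $2$-regular case in low dimensions} \label{sec:low}

In this section we show that $2$-regularity suffices for splitting at odd $q$ in dimension $2$, but not in dimension $3$. The last step of the following proof is that of \cite[Proposition~6.2]{CHPTW}.

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
For independent $v, v' \in \Sigma(1)$, the group $N/(\Z v + \Z v')$ is killed by $2$, and it is cyclic because $v$ is primitive. Hence $|\det(v,v')| \leq 2$ for all $v, v' \in \Sigma(1)$. By Theorem~\ref{thm:sufficient}, we may assume that equality holds for some pair $v_1, v_2$. Their images in $N/2N$ are nonzero and linearly dependent, hence equal. So the two vectors $\frac12(v_1 \pm v_2)$ lie in $N$, and they form a basis, since their determinant is $\pm 1$.

In this basis $v_1 = (1,1)$ and $v_2 = (1,-1)$. Taking determinants with $v_1$ and $v_2$ shows that every $(b,c) \in \Sigma(1)$ satisfies
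\[
|b| + |c| = \max\{ |b-c|, |b+c| \} \leq 2.
\]
Thus $\F_\Sigma$ contains the open square $(-\frac12, \frac12)^2$. When $q$ is odd, every point of $\frac1q \Z^2$ has an integer translate in this square, so \eqref{eq:criterion} holds.
\end{proof}

The next example answers the question raised just before \cite[Example~6.3]{CHPTW}.

\begin{ex} \label{ex:threefold}
Let $N = \Z^3$, and let $\Sigma$ be the complete fan whose cones are spanned by the proper subsets of the four vectors
\begin{align*}
v_0 &= (-1,-1,-1), & v_1 &= (-1,1,1), \\
v_2 &= (1,-1,1), & v_3 &= (1,1,-1).
\end{align*}
Their sum is zero, so any three of them generate the same subgroup. This subgroup contains $v_0 + v_i = -2e_i$ for $i = 1,2,3$, and hence $\Sigma(1)$ is $2$-regular.

On the other hand, $\F_\Sigma$ is the open octahedron $|u_1| + |u_2| + |u_3| < 1$. Given $q \geq 2$, let $t$ be as in Section~\ref{sec:necessary}. Every integer translate $u$ of the point $(t,t,t) \in \frac1q M$ has $|u_1| + |u_2| + |u_3| \geq 3t \geq 1$. So \eqref{eq:criterion} fails for every $q$.

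The variety itself is well known. Its fan is the normal fan of the tetrahedron with vertices $(0,0,0)$, $(1,1,0)$, $(1,0,1)$, $(0,1,1)$, one of Reeve's tetrahedra \cite{Reeve} and the standard example of a lattice polytope that is not normal. The observation here is that its facet normals are $2$-regular.
\end{ex}

\section{The polyhedral criterion} \label{sec:criterion}

We close by recalling why \eqref{eq:criterion} characterizes diagonal splitting at $q$. The argument, including the explicit splitting, is Payne's \cite[Section~4]{Payne}.

Write $U_\sigma$ for the affine chart of a cone $\sigma \in \Sigma$, and $T$ for the dense torus. Over $U_\sigma \times U_\tau$, the sections of $F_*\cO_{X \times X}$ have as a basis the monomials $\chi^b \otimes \chi^c$ with $b \in \sigma^\vee \cap \frac1q M$ and $c \in \tau^\vee \cap \frac1q M$. Those with $b, c \in M$ form a basis for the sections of $\cO_{X \times X}$. In these two sheaves, $F_*I_\Delta$ and $I_\Delta$ are the kernels of restriction to the diagonal, which is given by $\mu(\chi^b \otimes \chi^c) = \chi^{b+c}$.

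\begin{proof}[Proof of the criterion]
Suppose $\pi$ is a diagonal splitting at $q$, let $a \in \frac1q M$, and put $h = \pi(\chi^a \otimes \chi^{-a})$, a function on $T \times T$. Since $\mu$ kills $\chi^a \otimes \chi^{-a} - 1$, it kills $h - 1$. So some monomial $\chi^x \otimes \chi^{-x}$ with $x \in M$ occurs in $h$. Let $v \in \Sigma(1)$ span the ray $\rho$. As $v$ is primitive, there is a $y \in M$ with $\<y,v\> = \lfloor \<a,v\> \rfloor$. Then $\chi^{a-y} \otimes \chi^{-a}$ is a section over $U_\rho \times T$, and so is its image $(\chi^{-y} \otimes 1)h$. Hence $\<x,v\> \geq \<y,v\> > \<a,v\> - 1$. The same argument on $T \times U_\rho$ gives $\<-x,v\> > \<-a,v\> - 1$. Thus $a - x \in \F_\Sigma$, and \eqref{eq:criterion} holds.

Conversely, assume \eqref{eq:criterion}, and choose a set $A \subset \F_\Sigma$ containing exactly one representative of each class in $\frac1q M/M$. Then $0 \in A$, because $\F_\Sigma \cap M = \{0\}$. Define
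\[
\pi(\chi^b \otimes \chi^c) =
\begin{cases}
\chi^{b-a} \otimes \chi^{c+a} & \text{if } b + c \in M, \\
0 & \text{otherwise,}
\end{cases}
\]
where $a \in A$ represents the class of $b$. This map is linear over the coordinate ring of $T \times T$, and $\pi(1) = 1$. Suppose $b + c \in M$ and $v \in \Sigma(1)$. If $\<b,v\> \geq 0$, then the integer $\<b-a,v\>$ exceeds $-1$ and so is nonnegative; likewise, $\<c,v\> \geq 0$ implies $\<c+a,v\> \geq 0$. So $\pi$ is regular on every $U_\sigma \times U_\tau$. Finally, $\mu \circ \pi = \pi_0 \circ \mu$, where $\pi_0$ discards the monomials whose exponents are not in $M$. Hence $\pi(F_*I_\Delta) \subset I_\Delta$.
\end{proof}

\begin{thebibliography}{CHPTW18}

\bibitem[AK04]{AK}
G.~Appa and B.~Kotnyek, \emph{Rational and integral $k$-regular matrices}, Discrete Math. \textbf{275} (2004), 1--15.

\bibitem[BK05]{BK}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics, vol.~231, Birkh\"auser, 2005.

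\bibitem[CHPTW18]{CHPTW}
J.~Chou, M.~Hering, S.~Payne, R.~Tramel, and B.~Whitney, \emph{Diagonal splittings of toric varieties and unimodularity}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1911--1920. Numbering as in arXiv:1612.09208.

\bibitem[Doe01]{Doerr}
B.~Doerr, \emph{Lattice approximation and linear discrepancy of totally unimodular matrices}, Proceedings of the 12th Annual ACM-SIAM Symposium on Discrete Algorithms, 2001, 119--125.

\bibitem[ENV21]{ENV}
F.~Ekbatani, B.~Natura, and L.~A. V\'egh, \emph{Circuit imbalance measures and linear programming}, arXiv:2108.03616, 2021.

\bibitem[HK56]{HK}
A.~J. Hoffman and J.~B. Kruskal, \emph{Integral boundary points of convex polyhedra}, Linear inequalities and related systems, Ann. of Math. Studies, vol.~38, Princeton University Press, 1956, 223--246.

\bibitem[Lee89]{Lee}
J.~Lee, \emph{Subspaces with well-scaled frames}, Linear Algebra Appl. \textbf{114/115} (1989), 21--56.

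\bibitem[Pay09]{Payne}
S.~Payne, \emph{Frobenius splittings of toric varieties}, Algebra Number Theory \textbf{3} (2009), no.~1, 107--119; arXiv:0802.4302.

\bibitem[Ree57]{Reeve}
J.~E. Reeve, \emph{On the volume of lattice polyhedra}, Proc. London Math. Soc. (3) \textbf{7} (1957), 378--395.

\end{thebibliography}

\end{document}
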